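# Extending and completing arbitrary pairs of prelaminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelmé, Bonatti and Mann characterized the pairs of prelaminations of the circle that come from a dense set of leaves of a bifoliated plane with at most one singularity on each leaf. They left open which pairs come from an arbitrary set of leaves. We remove both restrictions. For an arbitrary pair of prelaminations, we give a necessary and sufficient condition for it to extend to a bifoliation with prong singularities, and one for it to have a completion. We also solve the extension problem in its original form in two cases: for pairs whose closures each have no two leaves with a common endpoint, and for nonsingular extensions of fully transverse pairs.

## 1. Setting and results

### 1.1 Definitions

Let $D$ be the open unit disc and $S=\partial D$. For distinct $x,y\in\bar D$, write $xy$ for the open straight segment between them. It is a *chord* if $x,y\in S$, and a *ray* if $x\in D$ and $y\in S$. A chord *crosses* $xy$ if $x$ and $y$ lie strictly on opposite sides of it. This is an open condition. A set of chords crosses a segment if one of its members does.

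A *prelamination* is a set of pairwise non-crossing chords, called leaves. It is a *lamination* if it is closed in the space of chords. A *gap* $C$ of a lamination is the closure in $D$ of a component of the complement of the leaves. It is convex and is spanned by its *ideal boundary* $K_C=\bar C\cap S$. The leaves in its boundary are its *sides*. There are countably many gaps and sides. A leaf that is not a side is accumulated from both sides, and is called *two-sided*.

A *bifoliation* $\mathcal F=(\mathcal F^+,\mathcal F^-)$ is a pair of transverse topological foliations of $D$ with isolated prong singularities. Precisely, each point is the origin of a chart modelled on
$$\Pi_k=\bigcup_{i\in\mathbb Z/2k}\big([0,1]e_i+[0,1]e_{i+1}\big)\subset\mathbb R^{2k},\qquad k\ge2 .$$
The plaques of $\mathcal F^+$ are the level sets of the odd coordinates, and those of $\mathcal F^-$ are the level sets of the even coordinates. The point is singular if $k\geq3$. A leaf may contain any number of singular points.

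We require $S$ to be the circle at infinity:

* **(B1)** Every proper half-line in a leaf that avoids the singular points converges to a point of $S$.
* **(B2)** Each point of $S$ is an endpoint of only countably many nonsingular leaves.
* **(B3)** Each open arc of $S$ contains endpoints of uncountably many nonsingular leaves.

Every bifoliated plane has a unique such compactification [Bo]. An *equivalence* of bifoliations is a foliation-preserving homeomorphism of closed discs that is the identity on $S$.

A *line* is a properly embedded copy of $\mathbb R$ in a leaf. It is a *face* if the rest of the leaf, possibly empty, lies on one side of it. A line *carries* the chord $ab$ if its ends converge to $a$ and $b$.

A bifoliation is an **extension** of a pair of prelaminations $(L^+,L^-)$ if every leaf of $L^\pm$ is carried by a line of $\mathcal F^\pm$. It is a **completion** if, for each sign, these lines have dense union. We add the prefix **pA** if each leaf has at most one singular point and all the carrying lines are faces. The "planar extensions" and "planar completions" of [BBM] are the pA-extensions and pA-completions.

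### 1.2 Previous results

A pair is *fully transverse* if it has no shared leaf, its endpoints are dense in $S$, and any two leaves are joined by a finite chain of leaves, each crossing the next.

For such a pair, [BBM] attaches a *linkage graph* to each gap $C$ of $\bar L^\pm$. Its vertices are the sides of $C$ and certain arcs of $K_C$. These arcs have valence one, and their union is dense in the interior of $K_C$. Two sides are adjacent when a leaf of $L^\mp$ crosses both. A leaf has *high valence* if it has valence at least $3$, or has valence at least $2$ and lies on no cycle, or has valence at least $2$ in two graphs, or belongs to a graph with only two vertices.

**Theorem 0** (Barthelmé–Bonatti–Mann [BBM]). *A pair $(L^+,L^-)$ has a pA-completion if and only if:*

1. *it is fully transverse;*
2. *no edge of a linkage graph lies on two cycles;*
3. *no leaf of $L^\pm$ has high valence;*
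4. *no three leaves of $L^\pm$ with a common endpoint cross a common leaf of $L^\mp$.*

*The pA-completion is unique up to equivalence.*

Section 6 of [BBM] decides when a pair that already has a pA-completion has further extensions. It explicitly leaves aside the question of when an extension exists.

Since then, Bonatti and Marty [BM] have characterized the prelamination of a single foliation without saddle connections. They also solved the completion problem for a single nonsingular foliation. Frankel and Landry [FL, Part 1] construct transverse singular foliations from "especial pairs" of decompositions of the whole circle. These works start from complete or dense data. I know of no earlier criterion for the existence of an extension of a pair.

### 1.3 New results

Recall that $p$ is a *condensation point* of a set if every neighbourhood of $p$ meets the set uncountably. For a prelamination $L$ define:

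* $L^\circ$, the set of leaves of $\bar L$ that share no endpoint with another leaf of $\bar L$;
* the *core* $L^*$, the set of condensation points of $L^\circ$;
* $X_C$, the set of condensation points of $K_C$, for each gap $C$ of $\bar L$;
* the set of *free chords*
$$T(L)=L^*\ \cup\ \bigcup_C\{ab: a,b\in X_C,\ a\ne b\}.$$

An *escape ray* of a chord $\alpha$ is a ray $xc$ with $x\in\alpha$ and $c$ not an endpoint of $\alpha$. The *test segments* of $(L^+,L^-)$ are all chords, together with all escape rays of leaves of $L^+\cup L^-$. Write $T^\pm=T(L^\pm)$.

**Theorem A (extensions).** *An arbitrary pair of prelaminations $(L^+,L^-)$ has an extension if and only if:*

* **(A1)** *the endpoints of $T^+$ are dense in $S$, and so are those of $T^-$;*
* **(A2)** *$T^+\cup T^-$ crosses every test segment.*

No transversality, density or connectedness is assumed.

**Theorem B (completions).** *An arbitrary pair has a completion if and only if $(L^+)^*\cup(L^-)^*$ crosses every test segment.*

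*In that case there is a canonical completion, to which every group action on $S$ preserving $L^+$ and $L^-$ extends uniquely. Any completion in which each point lies on only finitely many carrying lines, in particular any completion by faces, is equivalent to the canonical one.*

The next two theorems stay within the original category of [BBM].

**Theorem C (pA-extensions).** *Suppose that no two leaves of $\bar L^+$ share an endpoint, and likewise for $\bar L^-$. Then $(L^+,L^-)$ has a pA-extension if and only if $\bar L^+$ and $\bar L^-$ have no common leaf. The extension can be chosen with only $3$-prong singularities, and with all carrying lines being nonsingular leaves.*

A *polygon* of $(L^+,L^-)$ is a compact convex polygon in $D$ whose edges lie on leaves of $\bar L^+\cup\bar L^-$. A chord $\gamma$ in a gap $C$ of $\bar L^\pm$ is *straight* if any two leaves of $\bar L^\mp$ that cross $\gamma$ consecutively also cross a common side of $C$. Here "consecutively" means that no leaf of $\bar L^\mp$ crosses $\gamma$ between them.

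**Theorem D (nonsingular extensions).** *A fully transverse pair has a nonsingular extension if and only if:*

* **(D1)** *every polygon is a quadrilateral;*
* **(D2)** *no two leaves of $L^\pm$ with a common endpoint cross a common leaf of $L^\mp$;*
* **(D3)** *whenever $\alpha\in L^\pm$ is a side of a gap $C$ of $\bar L^\pm$ and $\beta,\beta'\in L^\mp$ (possibly equal) cross $\alpha$, either some other side of $C$ crosses both $\beta$ and $\beta'$, or uncountably many straight chords of $C$, no two with a common endpoint, cross both.*

Theorems A, C and D are the main contribution. Theorem B follows quickly from Section 3. The construction there is the hull-and-quotient construction of [FL], which I reprove in the form needed here. The idea that uncountable ideal boundaries give room for new leaves comes from [BBM, §6]. Theorem 0 is used only in the proof of Theorem D. I do not obtain a criterion for pA-extensions of every pair: in general, (A1) and (A2) are only necessary for those.

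## 2. Preliminaries

Call a lamination *reduced* if it has no isolated leaf and no three of its leaves share an endpoint. Every nonempty open subset of a reduced lamination is uncountable. So removing countably many leaves from it leaves a dense subset.

**Lemma 1.**

(a) *For a prelamination $L$, the set $Z(L)$ of points that are endpoints of more than one leaf is countable.*

(b) *If a prelamination $N$ has no isolated leaf and $Z(N)=\emptyset$, then $\bar N$ is reduced.*

(c) *The core $L^*$ is reduced and is the closure of $L^*\cap L^\circ$. The set $L^\circ\setminus L^*$ is countable.*

(d) *A set of chords that has dense endpoints and is connected through crossings crosses every chord.*

*Proof.* (a) Given leaves $ab$ and $ac$, choose $p,q,r$ from a fixed countable dense set so that $a,p,b,q,c,r$ are in cyclic order. Suppose leaves $a'b'$ and $a'c'$ with $a'\ne a$ give the same triple. We may assume that $r,a,a',p$ are in cyclic order. Then $ab$ crosses $a'c'$, which is impossible.

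(b) Suppose three leaves of $\bar N$ end at $a$. Any chord near the middle one that does not cross the outer two also ends at $a$. So infinitely many leaves of $N$ end at $a$, a contradiction.

(c) In a second countable space, all but countably many points of a set are condensation points of it. Hence $L^\circ\setminus L^*$ is countable, and $L^*\cap L^\circ$ has no isolated leaf and is dense in $L^*$. Apply (b).

(d) Suppose $\delta$ is not crossed. By connectedness $\delta$ is not a member, and all members lie on the same side of it. This contradicts density. ∎

We use three standard consequences of the Poincaré–Hopf formula. Leaves of a bifoliation are properly embedded trees. Leaves of opposite signs meet at most once. A leaf meets a chart in at most one plaque.

**Lemma 2.** *In a bifoliation:*

(a) *A nonsingular leaf $\ell$ has distinct endpoints, so it carries a chord $[\ell]$. A chord is carried by at most one line of each sign.*

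(b) *Nonsingular leaves of opposite signs meet if and only if their chords cross.*

(c) *Two nonsingular leaves of the same sign that meet a common nonsingular leaf of the other sign have no common endpoint.*

*Proof.* A failure of (a) or (c) gives a Jordan curve made of pieces of leaves and at most two points of $S$. So do two leaves in (b) that meet and share an endpoint. In each case uncountably many nonsingular leaves have a half inside this curve, by the facts just recalled. They all end at those two points, contradicting (B2). The rest of (b) is the Jordan curve theorem. ∎

## 3. Bifoliations and tight pairs

A pair $M=(M^+,M^-)$ of reduced laminations is *tight* if $M^+\cup M^-$ crosses every chord. Such a pair has no common leaf. We construct from it a bifoliation $\mathcal F(M)$. In this section, "uncrossed" means not crossed by $M^+\cup M^-$.

### 3.1 The disc

Since no leaf is isolated, the gaps and the two-sided leaves of $M^\pm$ partition $D$ into convex sets, the *$\pm$-strata*. A segment lies in a $\pm$-stratum exactly when $M^\pm$ does not cross it.

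A *cell* is a nonempty intersection of a $+$-stratum and a $-$-stratum. By tightness, a cell is either compact or has exactly one *ideal point* on $S$. For $a\in S$ put
$$E_a=\{a\}\cup\{x\in D: xa\text{ is uncrossed}\}.$$
This is the union of $\{a\}$ and all cells with ideal point $a$.

The compact cells and the sets $E_a$ partition $\bar D$; call them *classes*. Counting degenerate segments as uncrossed, $x$ and $y$ lie in the same class exactly when $xy$ is uncrossed, or $xa$ and $ya$ are both uncrossed for some $a\in S$. This is a closed relation. Each class is compact and star-shaped, so it is connected and does not separate the sphere.

Extend the partition by singletons to the sphere, and let $\pi$ be the quotient map. Moore's theorem [Mo] says that the quotient of a sphere by a closed relation whose classes are proper non-separating continua is a sphere. The map $\pi$ embeds $S$, and the exterior of $\bar D$ maps onto one component of the complement of $\pi(S)$. By the Schoenflies theorem, $\pi(\bar D)$ is a closed disc. We identify its boundary with $S$. Its interior $P$ is the set of compact cells.

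### 3.2 The charts

Let $Q=\Sigma^+\cap\Sigma^-$ be a compact cell. It is a point, a segment or a polygon. In every case
$$Q=D\setminus(H_1\cup\dots\cup H_{2k}),\qquad k\ge2 .$$
Here $H_i$ is an open half-disc bounded by a leaf $\lambda_i$. The leaf $\lambda_i$ belongs to $M^+$ for odd $i$ and to $M^-$ for even $i$, and it crosses $\lambda_{i+1}$. If $\Sigma^\pm$ is a leaf, that leaf is used twice and $k=2$.

Half-discs with indices of the same parity are disjoint. Since $\lambda_i\subset H_{i-1}\cup Q\cup H_{i+1}$, any two half-discs with non-consecutive indices are disjoint.

Each $\lambda_i$ is accumulated from within $H_i$. Choose a two-sided leaf $\mu_i\subset H_i$ of the same sign, so close to $\lambda_i$ that each of $\lambda_i,\mu_i$ crosses each of $\lambda_{i+1},\mu_{i+1}$. Let $W$ be the polygon bounded by the $\mu_i$. Both $W$ and its interior are unions of compact cells. Thus $\pi(W)$ is a neighbourhood of $\pi(Q)$.

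The set $B_i=W\cap\bar H_i$ is the quadrilateral bounded by $\lambda_i,\mu_{i-1},\mu_i,\mu_{i+1}$. The strata with the sign of $\lambda_i$ cut it into disjoint closed segments and strips, each running from $\mu_{i-1}$ to $\mu_{i+1}$. Collapsing these gives a continuous surjection $h_i:B_i\to[0,1]$ that vanishes exactly on $\lambda_i\cap B_i$. Extend $h_i$ by zero to $W$, and put $h=(h_1,\dots,h_{2k})$.

The image of $h$ lies in $\Pi_k$, by disjointness of the half-discs. It is all of $\Pi_k$, because in $B_i\cap B_{i+1}$ every $+$-stratum meets every $-$-stratum.

Two points of $W$ have the same odd coordinates exactly when they lie in the same $+$-stratum. This is clear when some odd coordinate is nonzero. A point whose odd coordinates all vanish lies either in $Q$, or in some even $B_j$ between $\lambda_{j-1}$ and $\lambda_{j+1}$. In the second case its $+$-stratum meets $\lambda_j\cap Q$. So in both cases that stratum is $\Sigma^+$. The same holds for the even coordinates and the $-$-strata.

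Hence $h$ induces a homeomorphism $\pi(W)\to\Pi_k$. These charts define foliations $\mathcal F^\pm(M)$ of $P$. Their leaves are the components of the sets $\pi(\Sigma)\cap P$, where $\Sigma$ is a stratum. Their singular points are the compact cells with at least six edges.

### 3.3 Which chords are carried

**Lemma 3.** *A chord $\alpha=ab$ is carried by a line of $\mathcal F^+(M)$ if and only if $M^+$ does not cross $\alpha$ and no escape ray of $\alpha$ is uncrossed.*

*In that case $\hat\alpha=\pi(\bar\alpha)$ is the closure of such a line. Each class disjoint from $\bar\alpha$ maps to the corresponding side of $\hat\alpha$, where sides are labelled by the arcs of $S\setminus\{a,b\}$. The same holds with the signs exchanged.*

*Proof.* Assume the two conditions. Then $\alpha$ lies in one $+$-stratum and meets no $E_c$ with $c\ne a,b$. The fibres of $\pi|_{\bar\alpha}$ are intervals. So $\hat\alpha$ is an arc from $a$ to $b$ whose interior is a line. The classes disjoint from $\bar\alpha$ form two disjoint saturated open sets, one on each side of $\alpha$. Their images must be the two components of $\pi(\bar D)\setminus\hat\alpha$.

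Conversely, let a line $\ell\subset\pi(\Sigma)$ carry $\alpha$, where $\Sigma$ is a $+$-stratum. If $E_c$ meets $\bar\Sigma$, then $c\in\bar\Sigma$ and the intersection is star-shaped about $c$. It follows that $a,b\in\bar\Sigma$, so $\alpha\subset\Sigma$. It also follows that $\pi|_{\bar\Sigma}$ has connected fibres, so $J=\bar\Sigma\cap\pi^{-1}(\bar\ell)$ is connected.

Suppose $\alpha$ meets a cell $Q=\Sigma\cap\Sigma'$ with ideal point $c\ne a,b$. Then $\alpha\cap\Sigma'$ is compact, so some leaf $\beta\subset\Sigma'$ of $M^-$ crosses $\alpha$. The connected set $J$ contains $a$ and $b$, so it meets $\bar\beta\cap\bar\Sigma$, which lies in $E_c$. This gives $c\in\bar\ell$, a contradiction. ∎

The conditions of Lemma 3 hold for each two-sided leaf of $M^\pm$, and the resulting line is a whole nonsingular leaf. These are all but countably many of the leaves of $\mathcal F(M)$, since there are countably many gaps and each contributes at most one plaque to a chart.

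Property (B2) follows because $M^\pm$ is reduced. Property (B3) follows because every short chord is crossed by uncountably many two-sided leaves.

For (B1), suppose a proper half-line in a leaf accumulates at two points $c\neq c'$ of $S$. Choose a two-sided leaf $\alpha$ crossing $cc'$ such that $\hat\alpha$ does not contain the half-line. The half-line meets $\hat\alpha$ at most once, so it eventually stays on one side. This is a contradiction.

So $\mathcal F(M)$ is a bifoliation. By the statement about sides in Lemma 3, any leaf of $M^\pm$ that is carried is carried by a face.

### 3.4 Every bifoliation arises in this way

**Proposition 4.** *Let $\mathcal F$ be a bifoliation. Let $M^\pm$ be the set of condensation points of $\{[\ell]:\ell\text{ a nonsingular leaf of }\mathcal F^\pm\}$. Then $M$ is tight, and there is a unique equivalence $\mathcal F\to\mathcal F(M)$.*

By §3.3, this recipe applied to $\mathcal F(M)$ returns $M$.

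*Proof.* Each $M^\pm$ is a lamination without isolated leaves. If three of its leaves shared an endpoint, uncountably many chords $[\ell]$ near the middle one would end there, contradicting (B2). So $M^\pm$ is reduced.

Let $G$ be the set of nonsingular leaves $\ell$ for which $[\ell]$ is a two-sided leaf of $M^\pm$. It omits only countably many leaves. Any two members of $G$ are joined by a finite chain of members, each meeting the next: this holds in a chart, and hence globally. Lemma 2(b), property (B3) and Lemma 1(d) now show that $M$ is tight.

Each $\ell\in G$ cuts $\bar D$ in two, and $\hat\ell:=\widehat{[\ell]}$ cuts $Y=\pi(\bar D)$ in two. Say that $x\in\bar D$ *matches* $y\in Y$ if there is no $\ell\in G$ with $x$ strictly on one side of $\ell$ and $y$ strictly on the other side of $\hat\ell$. This is a closed relation.

Each $a\in S$ matches itself. If $\ell_1,\ell_2\in G$ have opposite signs and meet, then $\ell_1\cap\ell_2$ matches $\hat\ell_1\cap\hat\ell_2$. Indeed, the side of $\ell$ on which another leaf of the same sign lies can be read from endpoints. Such intersection points are dense, so every $x$ matches some $y$.

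Suppose $x$ matches two points $y_1\ne y_2$, and write $y_i=\pi(z_i)$. The segment $z_1z_2$ is crossed by $[\ell]$ for uncountably many $\ell\in G$ of one sign. Choose two of these with no common endpoint, neither ending at $y_1$ or $y_2$. By Lemma 3, both resulting arcs in $Y$ strictly separate $y_1$ from $y_2$. Then $x$ lies in two disjoint closed half-discs of $\bar D$, which is absurd. So matching is the graph of a continuous map $f:\bar D\to Y$, equal to the identity on $S$.

Two distinct points of a chart are strictly separated by two leaves of $G$ of the same sign that meet a common nonsingular leaf. These two leaves have disjoint closures by Lemma 2(c). The preceding argument, with the two discs exchanged, shows that $f$ is injective on each chart.

By invariance of domain, $f|_D$ is a local homeomorphism into $P$. It is proper, so it is a covering, and therefore a homeomorphism. It sends each $\ell\in G$ onto the interior of $\hat\ell$, because intersection points are dense in $\ell$. Since $G$ is dense, $f$ preserves the foliations. Any equivalence agrees with $f$ on the dense set of intersection points, which gives uniqueness. ∎

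Lemma 3 and Proposition 4 give the following reformulation.

> **(★)** The extensions of $(L^+,L^-)$ are, up to equivalence, the bifoliations $\mathcal F(M)$ where $M^\pm$ is a reduced lamination crossing no leaf of $L^\pm$, and $M^+\cup M^-$ crosses every test segment.

## 4. Proof of Theorem B

We first show that **an extension $\mathcal F(M)$ is a completion if and only if $M^\pm\subset\bar L^\pm$.**

If $M^+\subset\bar L^+$, the closure of the union of the carrying lines contains $\hat\lambda$ for every two-sided $\lambda\in M^+$. So it is the whole disc.

Otherwise, choose a two-sided leaf $\lambda\in M^+\setminus\bar L^+$ and a two-sided leaf $\beta\in M^-$ crossing it. The point $\lambda\cap\beta$ is a class, and it lies outside the compact set $S\cup\bigcup\bar L^+$. So its image has a neighbourhood that misses all lines carrying $L^+$. This proves the claim.

Suppose the cores cross every test segment. By Lemma 1(c) and (★), $\mathcal F((L^+)^*,(L^-)^*)$ is a completion. This is the canonical one.

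Conversely, let $\mathcal F(M)$ be a completion. By Lemma 1(a), all but countably many leaves of $M^\pm$ have no endpoint in $Z(\bar L^\pm)$, and so belong to $(L^\pm)^\circ$. Hence $M^\pm\subset(L^\pm)^*$, and the cores cross every test segment.

Suppose this inclusion is strict, say $\lambda\in(L^+)^*\setminus M^+$. Then $\lambda$ lies in the interior of a gap $\Sigma$ of $M^+$, and it is crossed by a two-sided leaf $\beta\in M^-$. Infinitely many leaves of $L^+$ near $\lambda$ cross $\beta$ within the cell $\beta\cap\Sigma$. This cell is compact, since otherwise it would contain an uncrossed escape ray. So infinitely many carrying lines pass through one point. This proves the uniqueness statement, as a point lies on only finitely many faces.

Finally, a homeomorphism $g$ of $S$ preserving $L^\pm$ preserves the cores. Extend $g$ to the disc in any way, and apply Proposition 4 to the image of the canonical completion. This gives a unique foliation-preserving extension of $g$. Uniqueness makes these extensions compatible with composition. ∎

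**Corollary 5.** *Let $(L^+,L^-)$ be fully transverse, with no isolated leaves, and satisfy condition 4 of Theorem 0. It has a completion by faces if and only if $L^+\cup L^-$ crosses every escape ray of every leaf. That completion is unique.*

*Proof.* If three leaves of $\bar L^\pm$ shared an endpoint, the leaves of $L^\pm$ near the middle one would violate condition 4. So $\bar L^\pm$ is reduced, and it equals $(L^\pm)^*$ by Lemma 1(a). Apply Theorem B, Lemma 1(d) and the last sentence of §3.3. ∎

In particular, call a pair *regular*, as in [BBM], if every leaf is accumulated from both sides and no two leaves of the same sign share an endpoint. Then *every* regular fully transverse pair has a unique completion by faces. No condition on complementary regions is needed.

## 5. Proofs of Theorems A and C

### 5.1 Necessity in Theorem A

Let $\mathcal F(M)$ be an extension. A leaf of $M^+$ is either a leaf of $\bar L^+$ or a chord in one of its gaps. The set
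$$Z(\bar L^+)\cup\bigcup_C(K_C\setminus X_C)$$
is countable, so only countably many leaves of $M^+$ end in it. Together with Lemma 1(c), this shows that all but countably many leaves of $M^+$ are free. Hence $M^+\subset\overline{T^+}$, and likewise $M^-\subset\overline{T^-}$. Since crossing is open, (★) gives (A2).

For (A1), suppose that no chord of $T^-$ ends in some open arc $I$. Then no leaf of $M^-$ does, so $I\subset\bar\Sigma$ for a gap $\Sigma$ of $M^-$. The endpoints of $L^-$ are dense in $I$, since a subarc containing none would lie in some $X_C$. A leaf of $L^-$ ending in $I$ lies in $\Sigma$.

By tightness, uncountably many leaves of $M^+$ end in $I$, and each leaves $\Sigma$ through a side. Choose two, $\gamma_1$ and $\gamma_2$, that leave through the same side and have distinct endpoints $c_1,c_2\in I$. Choose $\alpha\in L^-$ with an endpoint in $I$ strictly between $c_1$ and $c_2$.

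If the other endpoint of $\alpha$ lies outside the subarc $[c_1,c_2]$ of $I$, then $\alpha$ crosses $\gamma_1$ or $\gamma_2$. If it lies in $[c_1,c_2]$, then any leaf of $M^+$ crossing $\alpha$ ends in $I$, and such a leaf exists by tightness.

In both cases some $\gamma\in M^+$ with an endpoint $c\in I$ crosses $\alpha$, say at $x$. The escape ray $xc$ lies in $\gamma\cap\Sigma$. So $M^+\cup M^-$ does not cross it, contradicting (★).

### 5.2 Replacing free chords by a lamination

Free chords of the same sign may cross one another. The next lemma selects a lamination that still crosses all the required segments.

For a gap $C$ with $X_C\neq\emptyset$, let $H_C$ be the convex hull of $X_C$ and $H_C^\circ$ its interior. The *sides* of $H_C$ are the chords spanning the components of $S\setminus X_C$.

**Lemma 6.** *Let $A$ be a set of chords with dense endpoints that crosses no leaf of $L^-$. Suppose that $T^+\cup A$ crosses every test segment. Then there is a reduced lamination $M^+$, crossing no leaf of $L^+$, such that:*

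1. *$M^+\cup A$ crosses every test segment;*
2. *every endpoint of a chord of $T^+$ is a limit of endpoints of $M^+$;*
3. *$M^+$ contains $(L^+)^*$, and for each gap $C$ of $\bar L^+$ with $X_C\ne\emptyset$, it accumulates on every side of $H_C$ from within $H_C$;*
4. *every gap of $M^+$ inside such an $H_C$ is an ideal triangle.*

*Proof.* Fix a gap $C$ of $\bar L^+$ with $X=X_C$ nonempty, hence perfect. Put $H=H_C$.

**Step 1: inseparable sets are nowhere dense.** Call $Y\subset X$ *inseparable* if $A$ crosses no chord with both ends in $Y$. Then $\bar Y$ is inseparable too. We claim that $Y$ is nowhere dense in $X$.

Suppose $\bar Y\supset I\cap X\neq\emptyset$ for an open arc $I$. If $I\cap X$ contains an arc, then a chord of $A$ ends in the interior of that arc. It crosses a short chord with both ends in $\bar Y$, a contradiction.

Otherwise, some side $\delta$ of $H$ has both ends in $I\cap X$. No chord of $T^+$ crosses $\delta$, and by inseparability no chord of $A$ does. This contradicts the hypothesis.

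**Step 2: generic endpoints.** Let $B\subset X\times X$ be the closed set of pairs that are not strictly separated by a chord of $A$. We claim that $B$ is nowhere dense.

Suppose $U\times U'\subset B$, with $U$ and $U'$ nonempty and open in $X$. A chord $\beta\in A$ that separates two points of $U$ would separate one of them from any point of $U'$ that is not an endpoint of $\beta$. So $U$ is inseparable, contradicting Step 1.

For each open disc $O$ in a countable base of $D$, define the closed set
$$Y_O=\{c\in X: A\text{ crosses no ray }qc\text{ with }q\in O\}.$$
If $\beta\in A$ separated two points of $Y_O$, it would separate one of them from a point of $O\setminus\beta$. So $Y_O$ is inseparable, hence nowhere dense. Put $Y=\bigcup_O Y_O$. We need the following fact.

> (†) If $xc$ is an escape ray of $\alpha\in L^-$, with $c\in X$, and $A$ does not cross it, then $c\in Y$.

Indeed, $A$ does not cross $\alpha$, so it crosses none of the rays $x'c$ with $x'\in\alpha$. These rays fill an open triangle, and $c\in Y_O$ for any $O$ inside that triangle.

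By Baire's theorem in $X^{\mathbb N}$, there is a countable dense set $V\subset X$ such that:

* $V$ contains no endpoint of a side of $H$, so each point of $V$ is a limit of $V$ from both sides;
* $A$ crosses every chord with both ends in $V$;
* $V\cap Y=\emptyset$.

**Step 3: triangulations.** Consider three kinds of *targets*:

* chords in $H^\circ$ not crossed by $A$;
* rays $xc$ with $x\in H^\circ$ and $c\in Y$;
* pairs of crossing chords with endpoints in $X$.

To cross a pair means to cross at least one of its two chords. Each of the three families is $\sigma$-compact in the topology of endpoints. Write the set of targets as an increasing union of compact sets $\mathcal B_n$.

We construct finite sets $\emptyset=F_0\subset F_1\subset\cdots$ of chords with endpoints in $V$ and pairwise disjoint closures. Given $F_{n-1}$, choose a finite set $V_n\subset V$ that contains its endpoints and is $1/n$-dense in $X$. The interiors of the convex hulls of finite subsets of $V$ exhaust $H^\circ$. So by compactness we may also require that every segment occurring in $\mathcal B_n$ meets the interior of the convex hull of $V_n$.

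Triangulate this hull with vertex set $V_n$, including the chords of $F_{n-1}$ among the edges. A chord or ray that meets the interior of the hull and is crossed by no edge lies in a single closed triangle. It is therefore an edge, or a ray ending in $V_n$. No target of the first two kinds has this form, by the choice of $V$. Two crossing chords cannot both be edges. Hence the edges cross every target in $\mathcal B_n$. By compactness, this persists when the edges are moved slightly.

Keeping $F_{n-1}$ fixed, move the endpoints of the other edges slightly within $V$, by less than $1/n$, so that all edges have disjoint closures. This is possible because each vertex is a limit of $V$ from both sides. Then add, on each side of each chord, a disjoint parallel copy within distance $1/n$, with endpoints in $V$. Call the result $F_n$.

The prelamination $N_C=\bigcup_nF_n$ lies in $H^\circ$ and crosses every target. It has no isolated leaves and no shared endpoints, and its endpoints are dense in $X$. Each side of $H$ is a limit of boundary edges of the hulls of the $V_n$, hence a limit of leaves of $N_C$.

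**Step 4: assembly.** Let $M^+$ be the closure of
$$\big((L^+)^*\cap(L^+)^\circ\big)\ \cup\ \bigcup_CN_C .$$
An endpoint of a leaf of $N_C$ is a limit of $K_C$ from both sides, so every chord ending there enters the interior of $C$. Hence no two of the displayed chords share an endpoint. By Lemma 1(b,c), $M^+$ is reduced and contains $(L^+)^*$. It crosses no leaf of $L^+$, and (2) and (3) hold by Step 3. A gap of $M^+$ inside $H_C$ contains no two crossing chords, which gives (4).

For (1), let $\sigma$ be a test segment crossed neither by $A$ nor by $(L^+)^*$. It is crossed by a chord with ends in some $X_C$, so it contains a point $q\in H_C^\circ$.

If $\bar\sigma$ meets a side of $H_C$ at a point $p\in D$, then the leaves of $N_C$ close to that side separate $p$ from $q$. They therefore cross $\sigma$.

Otherwise $\bar\sigma\cap D\subset H_C^\circ$. If $\sigma$ is a chord, it is a target of the first kind. If $\sigma$ is an escape ray, it starts on a leaf of $L^-$, because the leaves of $L^+$ miss $H_C^\circ$. By (†) it is a target of the second kind. In either case $N_C$ crosses it. ∎

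### 5.3 Sufficiency in Theorem A

Assume (A1) and (A2). Apply Lemma 6 with $A=T^-$ to obtain $M^+$. Its endpoints are dense, by (A1) and conclusion (2). Apply Lemma 6 again, with the signs exchanged and with $A=M^+$, to obtain $M^-$. Then $M^+\cup M^-$ crosses every test segment, so $\mathcal F(M)$ is an extension by (★). ∎

### 5.4 Proof of Theorem C

A common leaf of $\bar L^+$ and $\bar L^-$ is crossed by no free chord. So the condition is necessary.

For sufficiency, let $L$ be either $L^+$ or $L^-$. An isolated point of $K_C$ would be a common endpoint of two sides. So $X_C=K_C$ for every gap $C$ of $\bar L$.

Also $L^\circ=\bar L$, so $\bar L\setminus L^*$ is countable. The gaps and the leaves of $L^*$ therefore have dense union in $D$. It follows that every leaf of $\bar L$ is a limit of leaves of $L^*$ or of sides of gaps. In particular $\bar L\subset\overline{T(L)}$.

We claim that $T(L)$ crosses every chord or ray $\sigma$ not contained in a leaf of $\bar L$. This is clear if $\bar L$ crosses $\sigma$. Otherwise $\sigma$ contains an interior point $q$ of a gap $C$ and has an endpoint $c\in K_C$. Since $K_C$ is perfect, $q$ is interior to a finite polygon with vertices in $K_C\setminus\{c\}$. One of its edges separates $q$ from $c$, which proves the claim.

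Applied to short chords, the claim gives (A1). If the closures have no common leaf, it also gives (A2).

Let $M$ be the pair constructed in §5.3. By Lemma 6(3), $\bar L^\pm\subset M^\pm$, and each leaf of $\bar L^\pm$ is two-sided in $M^\pm$. So the carrying lines are nonsingular leaves. By Lemma 6(4), all gaps of $M^\pm$ are ideal triangles.

A singular cell in such a triangle is a hexagon whose edges of the opposite sign cut off the three cusps. Every other cell in the triangle lies in a cusp, meets at most two sides, and is not singular. Hence all singularities have three prongs, and no leaf contains two of them. ∎

## 6. Proof of Theorem D

Let $(L^+,L^-)$ be fully transverse. By Lemma 1(d), its leaves cross every chord, so $\bar L^+$ and $\bar L^-$ have no common leaf.

A *region* is a nonempty intersection of a gap of $\bar L^+$ with a gap of $\bar L^-$. A region is either a polygon or has exactly one ideal point. There are countably many regions.

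**Lemma 7.** *For a fully transverse pair:*

(a) *A polygon contained in a quadrilateral polygon is a quadrilateral.*

(b) *If every compact region is a quadrilateral, then every polygon is a quadrilateral.*

*Proof.* (a) The leaves of one sign that meet the quadrilateral all join the same two opposite edges. Of any three, one separates the other two. So at most two of them carry edges of a convex polygon inside it.

(b) Suppose there is a polygon with $2k\geq6$ edges, and take $k$ minimal. A leaf through its interior cuts it into polygons with $2k_1$ and $2k_2$ edges, where $k_1+k_2=k+2$. By minimality $\{k_1,k_2\}=\{2,k\}$. So the leaf joins the two neighbours of some edge.

For each $+$-edge, the leaves of $\bar L^+$ joining its two neighbours form a compact ordered family. These families are disjoint, since $k\ge3$. Replace each $+$-edge by the innermost member of its family, and then do the same for the $-$-edges. The result is a $2k$-gon whose interior meets no leaf. It is a compact region, contrary to the hypothesis. ∎

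### 6.1 Necessity

Let $\mathcal F$ be a nonsingular extension. Condition (D2) follows from Lemma 2(b,c).

For (D1), suppose a polygon has $2k\ge6$ edges. Among the leaves carrying its edges, consecutive ones cross, and non-consecutive ones of opposite signs have disjoint closures. Replace these leaves by nearby leaves of $L^\pm$. By Lemma 2, we obtain leaves $\ell_1,\dots,\ell_{2k}$ of $\mathcal F$ that meet exactly when they are consecutive.

The segments between their intersection points form a Jordan curve. The remaining half-leaves are proper and miss the curve, so they lie outside it. The curve therefore bounds a nonsingular bifoliated disc with $2k$ convex corners. The Poincaré–Hopf formula gives $k=2$, a contradiction.

For (D3), consider the leaves $\ell$ of $\mathcal F^\pm$ close to the leaf carrying $\alpha$, on the side of $C$. They meet the leaves carrying $\beta$ and $\beta'$. By Lemma 2, their chords cross $\beta$ and $\beta'$, and no two of them share an endpoint. If some $[\ell]$ is not contained in $C$, it lies beyond a side $s\ne\alpha$ of $C$. Then $s$ crosses $\beta$ and $\beta'$.

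Otherwise it suffices to show that each $[\ell]$ in the interior of $C$ is straight. Let $\beta_1,\beta_2$ cross $[\ell]$ consecutively. Between them, $[\ell]$ cuts a region into two pieces, at least one of which is compact. The pair obtained by adding $[\ell]$ to $L^\pm$ also extends to $\mathcal F$, so it satisfies (D1). The compact piece is therefore a quadrilateral. Its fourth edge lies on a side of $C$ that crosses $\beta_1$ and $\beta_2$.

### 6.2 Sufficiency

Assume (D1)–(D3). We add straight chords until Theorem 0 applies.

**Step 1: good chords.** Fix a gap $C$ of $\bar L^+$. Every chord in $C$ is crossed by a leaf of $L^-$.

Let a chord of $C$ cross $\beta\in\bar L^-$. The leaves of $\bar L^-$ that it crosses on a given side of $\beta$ depend only on its endpoint on that side. Hence the straight chords crossing $\beta$ form a product $U_\beta\times U'_\beta$ of sets of endpoints.

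Call a straight chord *good* if:

* neither endpoint is the ideal point of a region;
* each endpoint can be moved, arbitrarily little and in either direction, to uncountably many positions for which the chord is still a straight chord of $C$.

All but countably many points of a subset of $S$ are condensation points of it from both sides. So the good chords crossing $\beta$ form a product of co-countable subsets of $U_\beta$ and $U'_\beta$. This gives the first three of the following properties, and the fourth is immediate from the definitions.

* **(G1)** If two good chords cross $\beta\in\bar L^-$, then the chord joining an endpoint of one to the endpoint of the other on the opposite side of $\beta$ is good.
* **(G2)** The endpoints of a good chord can be moved independently, arbitrarily little and in either direction, keeping the chord good.
* **(G3)** The uncountable family in (D3) contains a good chord.
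* **(G4)** A good chord $\gamma$ that meets the interior of a region cuts a quadrilateral off that region. Its edges lie on $\gamma$, on two leaves of $\bar L^-$ crossing $\gamma$ consecutively, and on a side of $C$.

**Step 2: insertion.** Let $F$ be a finite set of good chords of $C$ with disjoint closures. Let $\beta,\beta'\in L^-$ cross a side $\alpha$ of $C$, and suppose some good chord crosses both. We claim that such a chord can be chosen with closure disjoint from those of $F$.

Among the good chords crossing $\beta$ and $\beta'$, choose $\gamma=cc'$ crossing the fewest members of $F$. Suppose it crosses $\delta\in F$ at a point $p$. We look for a leaf $\beta''\in\bar L^-$ that crosses both $\gamma$ and $\delta$ and is not strictly between $\beta$ and $\beta'$ along $\gamma$.

* If $p$ is strictly between $\beta$ and $\beta'$, then $\delta$ enters the quadrilateral bounded by $\gamma,\beta,\alpha,\beta'$. It must leave through $\beta$ or $\beta'$, and we take that leaf.
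* Otherwise, if $p$ lies on a leaf of $\bar L^-$, we take that leaf.
* In the remaining case, $p$ is interior to a region. Then $\delta$ enters the quadrilateral of (G4) and leaves through one of its two $-$-edges. We take the leaf containing that edge.

After relabelling, $c,\beta,\beta',\beta''$ occur in this order along $\gamma$, with coincidences among the leaves allowed. Let $d$ be the endpoint of $\delta$ on the opposite side of $\beta''$ from $c$. By (G1), the chord $cd$ is good. It crosses $\beta$ and $\beta'$, and it does not cross $\delta$. Any other member of $F$ that crosses $cd$ separates $c$ from $p$, so it crosses $\gamma$. This contradicts minimality.

So $\gamma$ crosses no member of $F$. By (G2), we can move its endpoints to make the closures disjoint.

**Step 3: the enlarged pair.** For each side $\alpha\in L^+$ of $C$, choose countably many pairs of leaves of $L^-$ crossing $\alpha$, such that any two leaves of $L^-$ crossing $\alpha$ lie weakly between the members of one chosen pair.

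Go through this countable list. Whenever the first alternative of (D3) fails for a pair, use (G3) and Step 2 to insert a good chord crossing both of its members. At stage $n$, for every $n\geq 1$, also use (G2) to insert disjoint parallel copies, within distance $1/n$, on both sides of all chords inserted so far.

Do this in every gap of both signs, always defining goodness with respect to the original pair. Call the resulting pair $(L_1^+,L_1^-)$. Each new leaf is accumulated from both sides, and shares no endpoint with another leaf of its sign. Each new leaf crosses an old leaf of the opposite sign, so the new pair is fully transverse.

**Step 4: no leaf has high valence.** Let $\alpha\in L_1^+$ be a side of a gap $C_1$ of $\bar L_1^+$. Then $\alpha$ is old, and it is a side of an old gap $C\supset C_1$. By (D3) and Step 3, any two leaves of $L^-$ crossing $\alpha$ cross a common leaf $\gamma\ne\alpha$ of $\bar L_1^+$ contained in $C$.

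This remains true for leaves of $L_1^-$. Indeed, let a new leaf $\nu$ cross $\alpha$. By (G4) with the signs exchanged, $\nu$ crosses a second side $s$ of $C$, and some leaf of $\bar L^-$ crosses both $\alpha$ and $s$. So does some $\beta\in L^-$. Since $\nu$ and $\beta$ cross the same two sides of $C$, they cross the same chords of $C$.

Thus all leaves of $L_1^-$ that cross $\alpha$ leave $C_1$ through one and the same side. So $\alpha$ has valence one, and its neighbour is a side. The gap $C_1$ has a third side or an arc in its ideal boundary, so its linkage graph has more than two vertices. Hence $\alpha$ does not have high valence.

**Step 5: the new pair satisfies (D2).** Only one case is new: old leaves $\alpha_1,\alpha_2\in L^+$ with a common endpoint $a$ cross a new leaf $\nu$. All leaves of $L^+$ that cross $\nu$ weakly between $\alpha_1$ and $\alpha_2$ then end at $a$.

If there are finitely many of these, two are consecutive along $\nu$. Since $\nu$ is straight, they cross a common leaf of $\bar L^-$, hence one of $L^-$. If there are infinitely many, they accumulate on a chord. A leaf of $L^-$ crosses this chord, and so crosses two of them. Both cases contradict (D2) for the old pair.

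**Step 6: the new pair satisfies (D1).** By Lemma 7(b), it suffices to consider a compact region $R_1$ of the new pair. It lies in an old region $R$. If $R$ is compact, it is a quadrilateral, and Lemma 7(a) applies.

Otherwise let $a$ be the ideal point of $R$. A ray from the interior of $R_1$ to $a$ must leave $R_1$, so it is crossed by a new leaf. By (G4), that leaf cuts a quadrilateral off $R$, necessarily on the side away from $a$. This quadrilateral contains $R_1$, and Lemma 7(a) applies again.

**Step 7: conclusion.** A cycle of length $k\geq3$ in a linkage graph consists of sides of a gap. These sides, together with one leaf for each edge of the cycle, bound a polygon with $2k$ edges. So by Step 6, the linkage graphs of the new pair have no cycles.

By Steps 3–5 and Theorem 0, the new pair has a completion $\mathcal F(M)$. By Section 4, $M^\pm\subset\bar L_1^\pm$. A singular point would give a polygon of the new pair with at least six edges, which Step 6 excludes. So $\mathcal F(M)$ is a nonsingular extension of $(L^+,L^-)$. ∎

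## 7. Examples

**Theorem B applies to more pairs than Theorem 0.** Take any bifoliation $\mathcal F(M)$ with a saddle connection, such as the one defined by the quadratic differential $(z^2-1)\,dz^2$. Let $L^\pm$ consist of the two-sided leaves of $M^\pm$ that share no endpoint with another leaf. Then $\mathcal F(M)$ is the canonical completion of this pair. By the uniqueness in Theorem B, the pair has no pA-completion.

**Condition (A1) cannot be dropped.** Let $L^+$ be the Farey tessellation and let $L^-=\emptyset$. Then $T^-$ consists of all chords, so (A2) holds. But $T^+=\emptyset$, so there is no extension.

**The uncountability in Theorem A is unavoidable.** Let $K$ be a nonempty compact subset of a fixed closed arc in the open upper semicircle. Let $L^+$ consist of the sides of the convex hull of the union of $K$ and the closed lower semicircle. Let $L^-$ consist of the horizontal diameter $\delta$.

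Condition (A1) holds, and $T^-$ crosses every test segment other than $\delta$. The set $T^+$ crosses $\delta$ exactly when $K$ has a condensation point. So this countable pair has an extension if and only if $K$ is uncountable.

By a theorem of Hurewicz, the uncountable compact subsets of an arc form a non-Borel set [K, Theorem 27.5]. Hence the existence of an extension is not a Borel property of pairs of sequences of chords.
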